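\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{conjecture}[lemma]{Conjecture}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\core}{\operatorname{core}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\begin{document}

\title{On nilpotent decomposition and matrix components of group rings}
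\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jespers and Sun conjectured that the Wedderburn components of all nilpotent elements of $\Z G$ are integral only if $\Q G$ has at most one simple component which is not a division algebra. Janssens and Margolis proved that, outside one family of metacyclic groups, $C_4\rtimes C_8$ is the only counterexample. We give a short proof of their theorem which relies only on textbook results. It rests on the observation that a vector of squared length $2$ in a permutation lattice cannot be split between two components.

The proof also covers the excluded family, so $C_4\rtimes C_8$ is the only counterexample among all finite groups. As a consequence the Multiplicative Jordan Decomposition fails for $C_{17}\rtimes C_8$ and for the infinite series to which this group belongs.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

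The Jordan decomposition writes a unit of a finite-dimensional rational algebra as a commuting product of a semisimple and a unipotent element. For a unit of the integral group ring $\Z G$ of a finite group $G$, the two factors lie in $\Q G$ and may have denominators. If they never do, $G$ is said to have the \emph{Multiplicative Jordan Decomposition}. The problem of determining these groups is surveyed in \cite{HP}. Hales, Passi and Wilson \cite{HPW} showed that they have the \emph{Nilpotent Decomposition} property, or \emph{ND}: one has $ne\in\Z G$ whenever $n\in\Z G$ is nilpotent and $e\in\Q G$ is a central idempotent.

There is an obvious source of groups with ND. Call a simple component of $\Q G$ a \emph{matrix component} if it is not a division algebra. When there is at most one of these, $ne\in\{0,n\}$ for all $n$ and $e$ as above. Jespers and Sun expected that there is no other source.

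\begin{conjecture}[{\cite[Conjecture 1]{JS}}]\label{conj}
If a finite group $G$ has ND, then $\Q G$ has at most one matrix component.
\end{conjecture}

\subsection*{The conjecture of Jespers and Sun}
Janssens and Margolis \cite{JM} discovered the counterexample
\[ C_4\rtimes C_8=\langle a,b\mid a^4=b^8=1,\ a^b=a^{-1}\rangle. \]
Their main theorem \cite[Theorem 3.1]{JM} says that any further counterexample is an \emph{SSN group of unfaithful type}. These are the groups $C_p\rtimes C_{q^k}$, with $p$ and $q$ prime, in which the action is neither trivial nor faithful. We reprove this theorem and remove the restriction.

\begin{maintheorem}\label{thm:main}
A finite group $G$ has ND if and only if $\Q G$ has at most one matrix component or $G\cong C_4\rtimes C_8$.
\end{maintheorem}

This answers the question which closes \cite[Section 5.3]{JM}. It also settles a series of groups for which the Multiplicative Jordan Decomposition is listed as open there. The smallest of them, $C_{17}\rtimes C_8$, is singled out in \cite[Section 4.1]{HP}.

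\begin{maincorollary}\label{cor:MJD}
Let $p\equiv 1\bmod 8$ be a prime, let $k\geq 3$, and let a generator of $C_{2^k}$ act on $C_p$ by inversion. Then $C_p\rtimes C_{2^k}$ does not have the Multiplicative Jordan Decomposition.
\end{maincorollary}

The proof in \cite{JM} begins with a description of the groups with \emph{SN}, a normality condition which Liu and Passman \cite{LP09} derived from ND. It then draws on the classifications in \cite{LP16} and \cite{BJ}, and on the case-by-case study of the resulting groups in \cite{JS}. It also uses strong Shoda pairs, MacWilliams' four generator theorem, Amitsur's description of the finite subgroups of division rings and the Feit--Thompson theorem. None of these is needed below, and no result of \cite{JM} or \cite{JS} is assumed.

\subsection*{One component for each non-normal subgroup}
Let $H\leq G$, $h\in H$ and $g\in G$ with $h^g\notin H$. In the permutation module $\Z[G/H]$ the nilpotent element $(1-h)g\sum_{y\in H}y$ is a difference of two basis vectors, so it has squared length $2$. If $G$ has ND, its components are orthogonal integral vectors with coordinate sum $0$. Hence only one of them is non-zero. This leads to Theorem~\ref{thm:key}:
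\begin{quote}
\emph{If $G$ has ND and $H$ is not normal, there is exactly one simple $\Q G$-module in which the fixed space of $H$ is neither zero nor everything.}
\end{quote}

In Section~\ref{sec:ND} we deduce Theorem~\ref{thm:main}. For a non-nilpotent group we take for $H$ a maximal subgroup. For a $p$-group we show that two non-normal subgroups which normalize each other select the same module, and elementary commutator calculations then lead to $C_4\rtimes C_8$. Dedekind groups and groups of unfaithful type can have matrix components which no subgroup selects. Both are handled by one congruence, Lemma~\ref{lem:glue}.

\subsection*{Ideas taken from earlier work}
The nilpotent elements above were used to study ND in \cite{LP09}. The closest precursors of Theorem~\ref{thm:key} are in \cite{JM}: Section~3.3 there estimates the coefficients of their components, and Section~5.2 shows for some metacyclic groups that they lie in a single component. Our length argument is of the kind used by Kneser \cite{Kneser} for orthogonal decompositions of lattices. Disproving ND by dividing a sum of two nilpotent elements by a prime is the method of \cite{Liu} and \cite[Section 3.2]{JM}. Proposition~\ref{prop:exception} is due to Janssens and Margolis, and its proof condenses their calculation. For Dedekind groups compare \cite[Section 4]{JS}.

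\medskip
\noindent\underline{\it Conventions and Notations.}
All groups are finite and all modules are left modules. We put $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$. For $H\leq G$ we write $\core(H)$ for the largest normal subgroup of $G$ inside $H$, $H^G$ for the normal closure, and $V^H$ for the fixed space of $H$ in a module $V$. A \emph{Dedekind} group is one without non-normal subgroups. By $\zeta_m$ we denote a primitive $m$-th root of unity and by $\HH_\Q$ the rational quaternions. Finally,
\[ \wt H=\sum_{h\in H}h \quad\text{and}\quad \wh H=\frac{1}{|H|}\wt H. \]
As in \cite{JM}, the elements $(1-h)g\wt H$ with $h\in H$ and $g\in G$ are called \emph{bicyclic nilpotent}. For fixed $H$, every linear combination of them has square $0$. Moreover $(1-h)g\wt H\neq 0$ exactly when $h^g\notin H$.

\section{Description of the non-normal subgroups of groups with ND}\label{sec:key}

The aim of this section is the following result, on which the rest of the paper is built.

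\begin{theorem}\label{thm:key}
Let $G$ have ND and let $H$ be a non-normal subgroup.
\begin{enumerate}
\item[(i)] Up to isomorphism there is exactly one simple $\Q G$-module $V=V(H)$ such that $0\neq V^H\neq V$. If $e_H$ is its primitive central idempotent, then $\Q Ge_H$ contains $\wh H-\wh{H^G}$ and all $(1-h)g\wt H$ with $h\in H$, $g\in G$. In particular it is a matrix component.
\item[(ii)] The kernel of $V(H)$ is $\core(H)$. It is contained in $\langle h\rangle$ for every $h\in H\setminus\core(H)$, and so it is cyclic.
\item[(iii)] If $Y\leq H$ is not normal in $G$, then $e_Y=e_H$.
\end{enumerate}
\end{theorem}

\subsection{Background results}

Besides Clifford's theorem and the fact that irreducible character degrees divide the group order, the proof of Theorem~\ref{thm:main} uses the following classical facts.
\begin{enumerate}
\item[(F1)] A non-abelian Dedekind group has the form $Q_8\times C_2^r\times A$ with $A$ abelian of odd order \cite[Theorem 1.8.5]{PMS}.
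\item[(F2)] A $p$-group with no subgroup $C_p\times C_p$ is cyclic or generalized quaternion \cite[III, Satz 8.2]{Huppert}. The faithful component of its rational group algebra is a cyclotomic field or a subalgebra of Hamilton's quaternions, hence a division algebra.
\item[(F3)] In a non-zero rational representation of $E=C_p\times C_p$, some subgroup $Y$ of order $p$ fixes a non-zero vector. This follows from the identity $\sum_{|Y|=p}\wt Y=p+\wt E$.
\item[(F4)] Groups of square-free order are solvable \cite[IV, \S2]{Huppert}.
\item[(F5)] Let $G=S\rtimes M$ with $S$ abelian and $C_S(x)=1$ for all $1\neq x\in M$. Then every irreducible complex character of $G$ whose kernel does not contain $S$ is induced from a linear character of $S$ \cite[Theorem 6.34]{Isaacs}.
\item[(F6)] For odd $m$, the algebra $\HH_\Q\otimes\Q(\zeta_m)$ is split if and only if the multiplicative order of $2$ modulo $m$ is even; see \cite{FGS} or \cite[Section 7.4]{PMS}.
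\end{enumerate}

Next we collect some direct consequences of ND. Part (b) goes back to \cite{HPW}, see also \cite[Lemma 3.3]{JS}.

\begin{lemma}\label{lem:basic}
Let $G$ have ND and let $N\unlhd G$.
\begin{enumerate}
\item[(a)] $G/N$ has ND.
\item[(b)] If $N\neq 1$ and $H\leq G$ satisfies $H\cap N=1$, then $\Q H$ has no matrix component and $H$ is Dedekind.
\item[(c)] Let $p$ be a prime, let $e_1,\dots,e_r$ be orthogonal central idempotents of $\Q G$, and let $n_i\in\Z G\cap\Q Ge_i$ be nilpotent. If $\sum n_i\in p\Z G$, then $n_i\in p\Z G$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let bars denote images in $\Q[G/N]$. For $x\in\Q G$, the coefficient of $x\wt N$ at $g$ equals that of $\bar x$ at $\bar g$. So if $x\in\Z G$ and $\bar x$ is nilpotent, then $x\wt N$ is nilpotent. Every central idempotent of $\Q[G/N]$ is the image of a central idempotent $e$ of $\Q G$. By ND we have $xe\wt N\in\Z G$, which means that $\bar x\bar e\in\Z[G/N]$.

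(b) Otherwise there is a nilpotent $n\in\Z H$ with coprime coefficients, and then $n\wh N\notin\Z G$. In particular all bicyclic nilpotent elements of $\Z H$ vanish, so $H$ is Dedekind.

(c) The element $n=\frac1p\sum n_i\in\Z G$ is nilpotent and $ne_i=\frac1p n_i$.
\end{proof}

\begin{lemma}\label{lem:glue}
Let $G$ have ND, let $C$ be a central $p$-subgroup, and let $\epsilon_1\neq\epsilon_2$ be primitive idempotents of $\Q C$. Suppose that $x_1,x_2\in\Z G$ have the same image in $\F_p[G/C]$ and that $x_1\epsilon_1$ and $x_2\epsilon_2$ are nilpotent. Then this image is $0$.
\end{lemma}

\begin{proof}
The ideal $\Z C\cap\Q C\epsilon_i$ contains an element with coprime coefficients, so its image in $\F_pC$ is a non-zero ideal. The $p$-group $C$ fixes a non-zero element of this image, which therefore contains $\wt C$. Choose $\theta_i\in\Z C\cap\Q C\epsilon_i$ with $\theta_i\equiv\wt C\bmod p$. Then $\theta_ix_i\in\Z G\cap\Q G\epsilon_i$ is nilpotent and
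\[ \theta_1x_1\equiv\wt Cx_1\equiv\wt Cx_2\equiv\theta_2x_2 \mod p. \]
Lemma~\ref{lem:basic}(c), applied to $\theta_1x_1$ and $-\theta_2x_2$, gives $\wt Cx_1\equiv 0\bmod p$. This is the claim.
\end{proof}

\subsection{The component of a non-normal subgroup}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
Give the permutation module $\Q G\wt H$ the inner product for which the distinct elements $g\wt H$ form an orthonormal basis. This product is $G$-invariant. Hence the isotypic components $e\Q G\wt H$, where $e$ runs through the primitive central idempotents of $\Q G$, are pairwise orthogonal.

Let $X=\{h^g\mid h\in H,\ g\in G\}\setminus H$, a non-empty set. For $x=h^g\in X$ put
\[ v_x=(1-x)\wt H=g^{-1}\cdot(1-h)g\wt H. \]
By ND each $ev_x$ has integer coordinates. These add up to $0$, because $ev_x$ has augmentation $0$. So $ev_x=0$ or $\|ev_x\|^2\geq 2$. Since
\[ \sum_e\|ev_x\|^2=\|v_x\|^2=2, \]
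the vector $v_x$ lies in a single isotypic component. For $x,y\in X$ the inner product of $v_x$ and $v_y$ is $1$ or $2$, so this component does not depend on $x$. Call its idempotent $e_H$. Then $\Q Ge_H$ contains all $(1-h)g\wt H$.

The element $(1-e_H)\wh H$ is now fixed under left multiplication by $H$ and by $X$, and hence by $H^G$. So it equals $(1-e_H)\wh{H^G}$. In other words, the non-zero element $f=\wh H-\wh{H^G}$ lies in $\Q Ge_H$. Let $V$ be any simple $\Q G$-module. The submodule $V^{H^G}$ is $V$ if $V^H=V$, and it is $0$ otherwise. Therefore $fV\neq 0$ if and only if $0\neq V^H\neq V$. This proves (i).

Put $V=V(H)$. The normal subgroup $\core(H)$ fixes a non-zero vector of $V$, so it acts trivially. Conversely, if $g$ acts trivially on $V$, then $gv_x=v_x$, and so $g\in H$. Thus $\core(H)$ is the kernel of $V$.

Now let $Y\leq H$ with $Y\not\leq\core(H)$. Then $0\neq V^H\subseteq V^Y\neq V$. Hence $Y$ is not normal, $V(Y)=V$ and $\core(H)=\core(Y)\leq Y$. Taking $Y=\langle h\rangle$ completes (ii). Part (iii) follows as well, since all subgroups of the cyclic normal subgroup $\core(H)$ are normal in $G$.
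\end{proof}

In particular we recover two observations of Liu and Passman \cite{LP09,LP16}. The first is property SN.

\begin{corollary}\label{cor:SN}
Let $G$ have ND, let $N\unlhd G$ and let $H\leq G$. If $N\not\leq H$, then $NH\unlhd G$. If $N$ is not cyclic, then $G/N$ is Dedekind.
\end{corollary}

\begin{proof}
If $NH$ is not normal, then neither is $H$, and $N\leq\core(NH)=\core(H)$ by Theorem~\ref{thm:key}. So $N$ is a cyclic subgroup of $H$.
\end{proof}

\section{Groups with ND and the conjecture of Jespers and Sun}\label{sec:ND}

We saw in the introduction that a group with at most one matrix component has ND. The rest of Theorem~\ref{thm:main} is the combination of Proposition~\ref{prop:exception} with Theorems~\ref{thm:nilpotent} and~\ref{thm:nonnilpotent}.

\subsection{Nilpotent groups}

In this subsection we prove:

\begin{theorem}\label{thm:nilpotent}
Let $G$ be a nilpotent group with ND such that $\Q G$ has at least two matrix components. Then $G\cong C_4\rtimes C_8$.
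\end{theorem}

We first check that this group is indeed an exception.

\begin{proposition}[Janssens--Margolis]\label{prop:exception}
The group $G=C_4\rtimes C_8$ has ND, and $\Q G$ has two matrix components.
\end{proposition}

\begin{proof}
The element $t=b^2$ is central of order $4$, and $G'=\langle a^2\rangle$. Modulo $1+a^2$ the elements $a$, $b$, $ab$ anticommute and have squares $-1$, $t$, $t$. So the non-commutative components of $\Q G$ are the three quaternion algebras obtained by setting $t=-1$, $1$ and $i$. They are $\HH_\Q$, $M_2(\Q)$ and $M_2(\Q(i))$.

A nilpotent $n\in\Z G$ vanishes in $\Z[G/G']$, so
\[ n=(1-a^2)(w+xa+yb+zab)\quad\text{with } w,x,y,z\in\Z\langle t\rangle. \]
Its reduced traces and norms vanish, which gives $w=0$ and $x^2=t(y^2+z^2)$. At $t=-1$ this forces $x$, $y$ and $z$ to vanish. Hence $(x,y,z)=(1+t)(x_0,y_0,z_0)$ with $x_0,y_0,z_0\in\Z\langle t\rangle$, and
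\[ x_0(i)^2=i\,\bigl(y_0(i)^2+z_0(i)^2\bigr),\qquad x_0(1)^2=y_0(1)^2+z_0(1)^2. \]
Squares in $\Z[i]$ are $0$ or $1$ modulo $2$, so both sides of the first equation are $0$ modulo $2$. Thus $1+i$ divides $x_0(i)$, which means that $x_0(1)$ is even. The second equation, read modulo $4$, shows that $y_0(1)$ and $z_0(1)$ are even too. So $4$ divides $x(1)$, $y(1)$ and $z(1)$, and the component $n\wh{\langle t\rangle}$ of $n$ in $M_2(\Q)$ lies in $\Z G$. The only other component which can be non-zero is $n-n\wh{\langle t\rangle}\in\Z G$.
\end{proof}

For $p$-groups, reduction modulo $p$ allows us to compare the components of different subgroups.

\begin{lemma}\label{lem:pgroups}
Let $G$ be a $p$-group with ND.
\begin{enumerate}
\item[(a)] Every matrix component of $\Q G$ equals $\Q Ge_H$ for a non-normal cyclic subgroup $H$.
\item[(b)] If two non-normal subgroups $H$ and $K$ normalize each other, then $e_H=e_K$, and so $\core(H)=\core(K)$.
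\item[(c)] If $G$ is generated by $d$ elements, then $\Q G$ has at most $d$ matrix components.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $V$ be a simple module which is not $V(H)$ for any cyclic $H$. Then each element of $G$ acts on $V$ trivially or without non-zero fixed vectors. By (F3) the image of $G$ in $\operatorname{GL}(V)$ contains no $C_p\times C_p$. By (F2) the component of $V$ is a division algebra.

For the other parts, let $H$ be non-normal. Call a function $\varphi\colon G\to\F_p$ \emph{$H$-admissible} if it is constant on each double coset $HgH$ and vanishes on $N_G(H)$. For $g\notin N_G(H)$, the set $HgH$ is a disjoint union of cosets $h_1gH,\dots,h_mgH$ with $h_j\in H$ and $p\mid m$. Hence
\[ \sum_{x\in HgH}x\equiv\sum_{j=1}^m(h_j-1)g\wt H \mod p. \]
So if $\varphi$ is $H$-admissible, then $\sum_g\varphi(g)g$ is the reduction of a nilpotent element of $\Z G\cap\Q Ge_H$. By Lemma~\ref{lem:basic}(c), \emph{non-zero admissible functions for subgroups with pairwise different $e_H$ are linearly independent.}

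(b) The subgroup $L=HK$ lies in $N_G(H)\cap N_G(K)$. A group is not the union of two proper subgroups, so there is $g\notin N_G(H)\cup N_G(K)$. The characteristic function of $LgL$ is both $H$-admissible and $K$-admissible. Hence $e_H=e_K$.

(c) For each non-normal $H$ there is a non-zero homomorphism $G\to\F_p$ which vanishes on the proper subgroup $N_G(H)$. It is $H$-admissible. Now use (a) and the fact that $\dim\operatorname{Hom}(G,\F_p)\leq d$.
\end{proof}

We separate two cases, according to whether all elements of order $p$ are central.

\begin{lemma}\label{lem:noncentral}
Let $G$ be a $p$-group with ND which has a non-central subgroup $H$ of order $p$. Then $\Q Ge_H$ is the only matrix component of $\Q G$.
\end{lemma}

\begin{proof}
Let $Z=\langle z\rangle$ be central of order $p$. By Corollary~\ref{cor:SN} the subgroup $E=H\times Z$ is normal and $G/E$ is Dedekind. Thus $C=C_G(E)=N_G(H)$ has index $p$, the $p$ complements of $Z$ in $E$ are the conjugates of $H$, and $E=H^G$.

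Suppose that $K=\langle b\rangle$ is a non-normal subgroup with $e_K\neq e_H$. By (F3), either $Z$ or $H$ fixes a non-zero vector of $V(K)$. In the second case $H$ acts trivially, because $V(K)\not\cong V(H)$, and then so does $E$. In both cases $Z$ acts trivially, so $Z\leq K$ and $K\cap E=Z$. Hence $K$ has index $p$ in $EK$ and is normalized by $H$. By Lemma~\ref{lem:pgroups}(b) we get $b\notin C$.

It follows that $G=CK$, so some $a\in C$ does not normalize $K$. Then $u=[a,b]\notin K$. The subgroup $\langle a,z\rangle$ centralizes $H$ and has non-trivial core, so it is normal by Lemma~\ref{lem:pgroups}(b). Since $G$ is a $p$-group, this gives $u\in\langle a^p,z\rangle$.

\smallskip
\textit{Claim:} $p=2$, and $a$ can be chosen such that $a^b=a^{-1}$, $a^4=b^4=z$ and $a^2\notin K$.

If $u\in E$, then $E=\langle u,z\rangle\leq\langle a^p,z\rangle$ and $(a^p)^b=(au)^p=a^p$. This contradicts $b\notin C$. So $a$ and $b$ do not commute modulo $E$. By (F1) we have $p=2$, and $a^2$, $b^2$ and $u$ map to the same involution of $G/E$. From $K\cap E=Z$ we get $b^4=z$, and then $a^4=b^4$ because $b^2\in C$. Now $u\in\langle a^2\rangle\setminus K$. Hence $a^2\notin K$ and $u=a^{\pm2}$, that is, $a^b\in\{a^{-1},a^3\}$. In particular $b^2$ commutes with $a$. If $a^b=a^3$, we replace $a$ by $ab^2$, which is inverted by $b$ and has square $a^2z$. This proves the claim.

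\smallskip
The elements $s=b^2$ and $t=a+a^{-1}$ commute with $a$ and $b$. Put
\[ y=(t+1+s)a^2+(t+1-s)b. \]
Modulo $1+z$ we have $t^2=2$, $s^2=a^4=-1$ and $ba^2=-a^2b$. Therefore $(t+1\pm s)^2\equiv2(1\pm s)(1+t)$ and
\[ y^2\equiv-(t+1+s)^2+s(t+1-s)^2\equiv 0 \mod (1+z). \]
So both
\[ n_1=(1-b)a\wt K=(a-a^{-1})\wt K\in\Q G\wh Z \quad\text{and}\quad n_2=(1-z)(1+s)y\in\Q G(1-\wh Z) \]
are nilpotent elements of $\Z G$. Modulo $2$ we have $(1-z)(1+s)\equiv\wt{\langle s\rangle}$. Since $ta^2=a+a^{-1}z$, it follows that
\[ n_2\equiv\wt{\langle s\rangle}(ta^2+tb)=\wt{\langle s\rangle}\,t(1+b)=t\wt K\equiv n_1 \mod 2. \]
But $n_1\notin2\Z G$, because $a^2\notin K$. This contradicts Lemma~\ref{lem:basic}(c). So no such $K$ exists, and Lemma~\ref{lem:pgroups}(a) finishes the proof.
\end{proof}

\begin{lemma}\label{lem:central}
Let $G$ be a $p$-group with ND such that $\Q G$ has at least two matrix components. Then $p=2$, and $\Omega=\{g\in G\mid g^p=1\}$ is a central subgroup of order $4$ containing $G'$. Moreover $G$ has two non-normal cyclic subgroups with trivial intersection.
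\end{lemma}

\begin{proof}
By Lemma~\ref{lem:noncentral}, $\Omega$ is a central subgroup. For non-normal $H$, the group $G/\core(H)$ has ND, and the subgroups of order $p$ in $H/\core(H)$ are not central. So Lemma~\ref{lem:noncentral} applies to this quotient and shows that, for non-normal $H$ and $K$,
\begin{equation}\label{eq:cores}
\core(H)\leq\core(K)\quad\text{implies}\quad e_H=e_K.
\end{equation}

Non-normal subgroups $H$ exist by Lemma~\ref{lem:pgroups}(a). The central subgroup $\Omega$ acts on the simple module $V(H)$ with cyclic image and cyclic kernel, so $|\Omega|\leq p^2$. If $|\Omega|=p$, then $G$ is generalized quaternion of order at least $16$ by (F2). It then has a non-normal subgroup of order $4$, whose core $\Omega$ lies in the core of every non-normal subgroup. By \eqref{eq:cores} there would be only one matrix component. Hence $\Omega\cong C_p\times C_p$, and $G/\Omega$ is Dedekind by Corollary~\ref{cor:SN}.

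If $G/\Omega$ is not abelian, then by (F1) we have $p=2$ and there are $x,y\in G$ with $x^2\equiv y^2\not\equiv1$ and $x^y\equiv x^{-1}$ modulo $\Omega$. Then $y$ both centralizes and inverts $x^2$, which gives the contradiction $x^2\in\Omega$. So $G'\leq\Omega$.

Consequently a non-normal subgroup contains exactly one of the $p+1$ subgroups $Y$ of order $p$, and this $Y$ lies in its core. At least $p$ of the quotients $G/Y$ are non-abelian.

Suppose that $p$ is odd. By (F1) these $p$ quotients are not Dedekind. So there are $p\geq3$ non-normal subgroups with different cores, and hence at least three matrix components. On the other hand, $x\mapsto x^p$ is an endomorphism of $G$ with kernel $\Omega$, because $G'$ is central of exponent $p$. Its image has index $p^2$ and lies in the Frattini subgroup. Thus $G$ is generated by two elements, contrary to Lemma~\ref{lem:pgroups}(c).

So $p=2$. If two of the quotients $G/Y$ are not Dedekind, we get two non-normal subgroups with trivial intersection, and each contains a non-normal cyclic subgroup. Otherwise some $G/Y$ is non-abelian and Dedekind, so it has exponent $4$. Then every non-normal cyclic subgroup meets $Y$ trivially. It therefore has order $4$, and its core is its subgroup of order $2$. By \eqref{eq:cores}, two such subgroups with different components intersect trivially.
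\end{proof}

\begin{lemma}\label{lem:identify}
A group $G$ as in Lemma~\ref{lem:central} is isomorphic to $C_4\rtimes C_8$.
\end{lemma}

\begin{proof}
Since $G'\leq\Omega$, the commutator is symmetric and bimultiplicative, squares are central, and $(xy)^2=x^2y^2[x,y]$. For $x\neq1$ let $\omega(x)$ be the involution in $\langle x\rangle$. Then $\langle x\rangle$ is normal if and only if $[x,G]\leq\langle\omega(x)\rangle$, and otherwise its core is $\langle x^2\rangle$. So Lemma~\ref{lem:pgroups}(b) says, for non-normal $\langle x\rangle$ and $y\neq1$:
\begin{equation}\label{eq:commuting}
\text{if } [x,y]=1 \text{ and } \langle y^2\rangle\neq\langle x^2\rangle, \text{ then } [y,G]\leq\langle\omega(y)\rangle.
\end{equation}
Choose non-normal subgroups $\langle h\rangle$ and $\langle k\rangle$ with trivial intersection, and put $v=\omega(h)$ and $w=\omega(k)$. Then $\Omega=\{1,v,w,vw\}$, and $h$ and $k$ have order at least $4$.

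\smallskip
\textit{Claim:} $h$ and $k$ do not both have order $4$.

Suppose that $h^2=v$ and $k^2=w$. By \eqref{eq:commuting} we have $[h,k]\neq1$. So $hk$ is not central and $1\neq(hk)^2=vw[h,k]$. By symmetry we may assume that $[h,k]=w$. As $\langle k\rangle$ is not normal, $[k,G]=\Omega$, and we pick $g$ with $[k,g]=v$. Replacing $g$ by $gk$ if necessary, we get $[h,g]\in\{1,v\}$. The element $hk$ also has square $v$ and commutator $w$ with $k$, so it generates a non-normal subgroup. Replacing $h$ by $hk$ if necessary, we get $[h,g]=1$.

Now $[k,g]=v$ and $[k,gh]=vw$. So neither $g$ nor $gh$ is central, and neither has square $1$. Since $(gh)^2=g^2v$, neither has square $v$. By \eqref{eq:commuting} with $x=h$ we obtain $\omega(g)=v$ and $\omega(gh)=vw$. But $\omega(g)\neq g^2$ implies $(gh)^4=g^4\neq1$, and so $\omega(gh)=\omega(g)$. This contradiction proves the claim.

\smallskip
We may thus assume that $h$ has order at least $8$. An element $c\in\langle h\rangle$ of order $4$ is then central. Put $a=kc$. As $a^2=k^2v\notin\langle k\rangle$, we get from \eqref{eq:commuting} that $[k,G]=[a,G]=\langle\omega(a)\rangle$. Hence $\omega(a)\neq w$. Since $a^4=k^4$, this forces $k^4=1$. Therefore
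\[ a^2=vw \quad\text{and}\quad [k,G]=[a,G]=\langle a^2\rangle. \]
So $C=C_G(k)=C_G(a)$ has index $2$. Its center contains $A=\langle k\rangle\times\langle c\rangle\cong C_4\times C_4$.

Suppose that $g\in C$ has order $8$. Applying \eqref{eq:commuting} with $x=k$ and $y\in\{g,gk\}$ gives $[k,G]\leq\langle g^4\rangle$, so $g^4=a^2$. Then $g^2a\in\Omega$ and $a$ is central, which is false. Hence every $g\in C$ satisfies $g^2\in\Omega$, so $g^2=s^2$ for some $s\in A$, and $gs^{-1}\in\Omega\leq A$. Thus $C=A$ and $|G|=32$. It follows that $h$ has order $8$ and lies outside $C$. So $a^h=a^{-1}$ and $G=\langle a\rangle\rtimes\langle h\rangle$.
\end{proof}

It remains to treat the nilpotent groups which are not $p$-groups.

\begin{proof}[Proof of Theorem~\ref{thm:nilpotent}]
By Lemma~\ref{lem:identify} it suffices to exclude that two primes divide $|G|$. In that case all Sylow subgroups are Dedekind by Lemma~\ref{lem:basic}(b), so $G=Q_8\times C_2^r\times A$ as in (F1). The non-commutative components of $\Q G$ have the form $\HH_\Q\otimes\Q(\zeta_m)$ with $m$ dividing $|A|$. By (F6) the order of $2$ is even modulo some such $m$. As $m$ is odd, it is also even modulo a prime divisor $p$ of $m$. So $G$ has a subgroup $Q_8\times C_p$ whose rational group algebra has exactly one matrix component. By Lemma~\ref{lem:basic}(b) this subgroup contains every subgroup of $G$ of prime order. Hence $r=0$ and $A=\langle c\rangle$ is a cyclic $p$-group. Moreover $|A|\geq p^2$, since $\Q G$ has a second matrix component.

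Take a non-zero nilpotent element of $\Z[\zeta_p]Q_8$ and divide it by $1-\zeta_p$ as often as possible. Write the result as $f(\zeta_p)$, where $f$ is a polynomial with coefficients in $\Z Q_8$. Then $f(1)\notin p\Z Q_8$. Let $\epsilon_j$ be the primitive idempotent of $\Q A$ for which $c\epsilon_j$ has order $p^j$. Both $f(c)\epsilon_1$ and $f(c^p)\epsilon_2$ are nilpotent, while $f(c)$ and $f(c^p)$ have the same non-zero image $f(1)$ in $\F_p[G/A]$. This contradicts Lemma~\ref{lem:glue}.
\end{proof}

\subsection{Non-nilpotent groups}

For the remaining groups Conjecture~\ref{conj} holds without exception.

\begin{theorem}\label{thm:nonnilpotent}
Let $G$ be a group with ND which is not nilpotent. Then $\Q G$ has exactly one matrix component.
\end{theorem}

Such a group has a non-normal maximal subgroup $M$. We distinguish whether its core is trivial.

\begin{lemma}\label{lem:corefree}
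Let $G$ have ND and let $M$ be a non-normal maximal subgroup with $\core(M)=1$. Then $\Q Ge_M$ is the only matrix component of $\Q G$.
\end{lemma}

\begin{proof}
Let $S$ be a minimal normal subgroup of $G$, so that $G=SM$.

\smallskip
\textit{Claim:} $S$ is abelian.

Otherwise $S$ is perfect. Let $p$ be any prime dividing $|S|$ and let $H\leq S$ have order $p$. Then $H$ is not normal and $H^G=S$. The $\CC S$-module $U=\CC S(\wh H-\wh S)$ has dimension $|S|/p-1>0$, has no trivial constituent, and lies in $\CC Ge_H$. The irreducible characters belonging to $e_H$ are Galois conjugate. So by Clifford's theorem all irreducible constituents of $U$ have the same degree $d$, and $d>1$ because $S$ is perfect. Now $d$ divides both $|S|$ and $|S|/p-1$. Hence $d=p$ and $p^2\nmid|S|$. Thus $|S|$ is square-free, which contradicts (F4).

\smallskip
By the claim $S\cap M$ is normal in $G$, so $G=S\rtimes M$. By Lemma~\ref{lem:basic}(b), the algebra $\Q G\wh S\cong\Q M$ has no matrix component and $M$ is Dedekind. Let $1\neq x\in M$. Since $\langle x\rangle\unlhd M$, the subgroup $C_S(x)$ is normal in $G$. It is not $S$, for then $\langle x\rangle$ would be normal in $G$. So $C_S(x)=1$.

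Now let $V$ be a simple $\Q G$-module with $V^S=0$. By (F5), $\CC\otimes V$ is a free $\CC M$-module. Hence $0\neq V^M\neq V$, that is, $V\cong V(M)$.
\end{proof}

\begin{lemma}\label{lem:core}
Let $G$ have ND and let $M$ be a non-normal maximal subgroup with $N=\core(M)\neq1$. Then $G=P\rtimes M$, where $P$ has prime order $p$ and $M$ is a cyclic $q$-group for a prime $q\neq p$. Moreover $N=C_M(P)$ is central. In particular $G$ is an SSN group of unfaithful type.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:key}(ii) we have $N\leq\langle x\rangle$ for every $x\in M\setminus N$. So the normal subgroup $C_G(N)$ contains $M$ and must equal $G$. Taking $x$ of prime power order shows that $N$ is a $q$-group for some prime $q$. It also shows that $M$ has no element of prime order different from $q$, so $M$ is a $q$-group.

Since $G$ is not nilpotent, it has a subgroup $P$ of prime order $p\neq q$. By Corollary~\ref{cor:SN} the subgroup $P\times N$ is normal, and hence so is $P$. Thus $G=P\rtimes M$. The subgroup $C_M(P)$ is normal in $G$, so it equals $N$. Therefore $M/N$ embeds in $\operatorname{Aut}(P)$ and is generated by one coset $xN$. As $N\leq\langle x\rangle$, we get $M=\langle x\rangle$.
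\end{proof}

At this point the theorem of Janssens and Margolis is proved. To include the groups of unfaithful type we need to lift nilpotent elements from characteristic $q$.

\begin{lemma}\label{lem:lift}
Let $B=P\rtimes\langle\sigma\rangle$, where $P$ has prime order $p$ and $\langle\sigma\rangle$ acts faithfully, and let $q\neq p$ be a prime. Then every nilpotent $\bar x\in\F_qB$ with $\bar x\wt P=0$ is the image of a nilpotent element of $\Z B$.
\end{lemma}

\begin{proof}
Let $d$ be the order of $\sigma$, let $\Z_{(q)}$ be the localization of $\Z$ at $q$, and put $\zeta=\zeta_p$ and $R=\Z_{(q)}[\zeta]$. The ring
\[ \Gamma=\Z_{(q)}B(1-\wh P)=\bigoplus_{j=0}^{d-1}R\sigma^j \]
is a direct factor of $\Z_{(q)}B$, and $\bar x\in\Gamma/q\Gamma$. Here $\sigma$ acts on $R$ as a Galois automorphism of order $d$. Let $\OO$ be its fixed ring, so that $1,\zeta,\dots,\zeta^{d-1}$ is an $\OO$-basis of $R$.

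We recall the standard argument that $\Gamma\cong M_d(\OO)$. The ring $\Gamma$ acts $\OO$-linearly on $R$, and $\sum_jr_j\sigma^j$ sends $\zeta^i$ to $\sum_jr_j\sigma^j(\zeta)^i$. The Vandermonde matrix $(\sigma^j(\zeta)^i)_{0\leq i,j<d}$ is invertible over $R$, because the difference of two distinct $p$-th roots of unity divides the unit $p$. So the map $\Gamma\to\operatorname{End}_\OO(R)$ is bijective.

The finite ring $\OO/q\OO$ embeds in $R/qR\cong\F_qP(1-\wh P)$. It is therefore reduced, and so it is a product of fields. Hence $\bar x=\bar u\bar t\bar u^{-1}$ in $M_d(\OO/q\OO)$, with $\bar t$ strictly upper triangular. Lift $\bar t$ to a strictly upper triangular matrix $t$ over $\OO$, and $\bar u$ to any matrix $u$. Then $u$ is invertible, since $q$ lies in the Jacobson radical of $\OO$. So $utu^{-1}\in\Z_{(q)}B$ is a nilpotent lift of $\bar x$. Multiplying it by a suitable integer congruent to $1$ modulo $q$ clears the denominators.
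\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonnilpotent}]
By Lemma~\ref{lem:corefree} we may assume that $G=P\rtimes M$ and $N$ are as in Lemma~\ref{lem:core}. By Lemmas~\ref{lem:basic}(a) and~\ref{lem:corefree}, the algebra $\Q G\wh N\cong\Q[G/N]$ has exactly one matrix component. Suppose that $\Q G$ has another one. It lies in $\Q G\epsilon$ for a primitive idempotent $\epsilon\neq\wh N$ of $\Q N$.

We have $\Z N\epsilon=\Z[\xi]$ for a root of unity $\xi\neq1$ of $q$-power order. The ring $\Z G\epsilon$ is free over this central subring, with a basis given by a transversal of $N$. Hence
\[ \Z G\epsilon/(1-\xi)\Z G\epsilon\cong\F_q[G/N]. \]
Take a non-zero nilpotent element of $\Z G\epsilon$, divide it by $1-\xi$ as often as possible, and write the result as $x_1\epsilon$ with $x_1\in\Z G$. The image $\bar x$ of $x_1$ in $\F_q[G/N]$ is non-zero and nilpotent. Also $x_1\epsilon\wt P=0$, because $\Q G\wh P\cong\Q M$ is a product of fields. Thus $\bar x\wt P=0$.

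Lemma~\ref{lem:lift}, applied to $B=G/N$, provides $x_2\in\Z G$ with image $\bar x$ such that $x_2\wh N$ is nilpotent. This contradicts Lemma~\ref{lem:glue} for the central $q$-subgroup $N$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{A concluding application to the Jordan decomposition}

Groups with the Multiplicative Jordan Decomposition have ND \cite{HPW}. By Theorem~\ref{thm:main}, the decomposition therefore fails for every group other than $C_4\rtimes C_8$ in which one can find two matrix components.

\begin{proof}[Proof of Corollary~\ref{cor:MJD}]
The dihedral quotient of order $2p$ gives one matrix component. Put $K=\Q(\zeta_p,i)$ and $F=\Q(\zeta_p+\zeta_p^{-1},i)$. The faithful component of the quotient $C_p\rtimes C_8$ is the cyclic algebra $(K/F,i)$, which is split if and only if $i$ is a norm from $K$. The field $F$ has no real place. At the finite places not dividing $p$, the extension is unramified and $i$ is a unit. At the places dividing $p$, the element $i$ is a square, since $p\equiv1\bmod8$. So $i$ is a local norm everywhere. Hasse's norm theorem says that in a cyclic extension of number fields such an element is a global norm. This gives a second matrix component.
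\end{proof}

\begin{thebibliography}{99}

\bibitem{BJ} Z.~Bo\v{z}ikov and Z.~Janko, \emph{A complete classification of finite $p$-groups all of whose noncyclic subgroups are normal}, Glas. Mat. Ser. III \textbf{44} (2009), 177--185.

\bibitem{FGS} B.~Fein, B.~Gordon and J.~H. Smith, \emph{On the representation of $-1$ as a sum of two squares in an algebraic number field}, J. Number Theory \textbf{3} (1971), 310--315.

\bibitem{HP} A.~W. Hales and I.~B.~S. Passi, \emph{Group rings and Jordan decomposition}, in: Groups, rings, group rings, and Hopf algebras, Contemp. Math. \textbf{688}, Amer. Math. Soc., 2017.

\bibitem{HPW} A.~W. Hales, I.~B.~S. Passi and L.~E. Wilson, \emph{The multiplicative Jordan decomposition in group rings, II}, J. Algebra \textbf{316} (2007), 109--132.

\bibitem{Huppert} B.~Huppert, \emph{Endliche Gruppen I}, Springer, 1967.

\bibitem{Isaacs} I.~M. Isaacs, \emph{Character theory of finite groups}, Academic Press, 1976.

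\bibitem{JM} G.~Janssens and L.~Margolis, \emph{On integral decomposition of unipotent elements in integral group rings}, arXiv:2307.14820; journal version published online in September 2025.

\bibitem{JS} E.~Jespers and W.-L. Sun, \emph{Nilpotent decomposition in integral group rings}, J. Algebra \textbf{575} (2021), 127--158; arXiv:2010.07957.

\bibitem{Kneser} M.~Kneser, \emph{Zur Theorie der Kristallgitter}, Math. Ann. \textbf{127} (1954), 105--106.

\bibitem{Liu} C.-H. Liu, \emph{Multiplicative Jordan decomposition in group rings and $p$-groups with all noncyclic subgroups normal}, J. Algebra \textbf{371} (2012), 300--313.

\bibitem{LP09} C.-H. Liu and D.~S. Passman, \emph{Multiplicative Jordan decomposition in group rings of $3$-groups}, J. Algebra Appl. \textbf{8} (2009), 505--519.

\bibitem{LP16} C.-H. Liu and D.~S. Passman, \emph{Groups with certain normality conditions}, Comm. Algebra \textbf{44} (2016), 3308--3323.

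\bibitem{PMS} C.~Polcino Milies and S.~K. Sehgal, \emph{An introduction to group rings}, Kluwer, 2002.

\end{thebibliography}

\end{document}
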